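\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\h}{\mathtt{h}}
\newcommand{\hbp}{\h^{\mathrm{BP}}}
\newcommand{\vn}{\varoast}
\newcommand{\cn}{\boxast}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\ch}{\mathsf{c}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Dz}{\Delta_0}
\newcommand{\Di}{\Delta_\infty}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Telescoping Proof of Threshold Saturation for
Spatially-Coupled LDPC Codes on BMS Channels}
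\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spatial coupling raises the belief-propagation threshold of an irregular
low-density parity-check (LDPC) ensemble to its potential threshold on
every ordered family of binary memoryless symmetric (BMS) channels.
Kumar, Young, Macris, and Pfister proved this by shifting a fixed point of
the coupled chain and bounding the Hessian of a coupled potential
functional.

This paper gives a shorter proof, in which two tangent-line inequalities
are added and summed along the chain. It needs no coupled potential, no
directional derivatives of functionals, and no continuum limit. It also
gives a better constant: any coupling width larger than the average
variable-node degree divided by the energy gap is sufficient.
\end{abstract}

\section{Introduction}

Low-density parity-check (LDPC) convolutional codes go back to Felstr\"om
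and Zigangirov~\cite{FZ99}. When terminated, they have belief-propagation
(BP) thresholds well above those of the underlying block
ensembles~\cite{LSCZ10}. Kudekar, Richardson, and Urbanke identified the
mechanism, \emph{threshold saturation}, and established it for regular
spatially-coupled (SC) ensembles, first on the binary erasure channel
(BEC)~\cite{KRU11} and then on binary memoryless symmetric (BMS)
channels~\cite{KRU13}.

Yedla, Jian, Nguyen, and Pfister gave a proof by potential functions for
scalar and vector recursions~\cite{YJNP-s,YJNP-v}. Kumar, Young, Macris,
and Pfister lifted it to message distributions and so obtained saturation
for irregular ensembles on BMS channels~\cite{KYMP12,KYMP14}. Their proof
defines a potential for the whole chain and modifies the chain to be
constant beyond its midpoint. It then shifts a fixed point by one position
and compares the change in potential with a second-order Taylor expansion.
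Much of the work lies in computing and bounding the Hessian. The recent
extensions to $q$-ary channels~\cite{LH26} and to MacKay--Neal
codes~\cite{Kasai-MN} build on this approach.

A second line of work evaluates the \emph{uncoupled} potential by
integrating along a monotone spatial profile. This is done for scalar
systems in~\cite{KRU15}. Kasai's endpoint-potential
identity~\cite{Kasai-BEC} does it for vector messages, on a half-line and
with applications to the BEC, and is the closest precursor of our argument.
Both papers treat finite-dimensional messages on a spatial continuum and
need a further step to return to the discrete chain.

We take the idea of spatial integration from these works and carry it out
directly for the discrete, measure-valued recursion. Convexity replaces the
chain rule, and the integral becomes a telescoping sum. The outcome is the
main theorem of~\cite{KYMP12}, with a smaller coupling width.

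\begin{theorem}\label{thm:intro}
Let $\ch(\h)$ be a family of BMS channels, ordered by degradation and
indexed by entropy. Let $\h^*$ be the potential threshold of the
LDPC$(\lambda,\rho)$ ensemble, $\Delta E$ its energy gap, and $L'(1)$ its
average variable-node degree. If $\h<\h^*$, then $\Delta E(\ch(\h))>0$, and
for every chain length and every coupling width
\[
  w>\frac{L'(1)}{\Delta E(\ch(\h))},
\]
SC density evolution converges to perfect decoding, which is its only fixed
point.
\end{theorem}

For the $(3,6)$ ensemble the numerator is $3$, against $217.5$
in~\cite{KYMP12}; see Remark~\ref{rem:width}. Beyond the basic algebra of
density evolution, the proof imports two textbook facts: the node
operations respect degradation, and entropy obeys the duality rule.
Everything else is proved here.

\section{Preliminaries}

\subsection{Symmetric Measures}

Let $\X$ be the set of probability measures $\sx$ on $[-\infty,\infty]$
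that are symmetric, meaning $\sx(-E)=\int_E e^{-\alpha}\,\sx(d\alpha)$ for
Borel sets $E\subseteq[0,\infty]$. These are the log-likelihood ratio (LLR)
distributions of BMS channels. For $\alpha\sim\sx$, put
$D=|\tanh(\alpha/2)|$. Given $D>0$, the LLR is positive with probability
$(1+D)/2$. Thus $\X$ is identified with the set of laws of $D$ on $[0,1]$,
and convergence in $\X$ means weak convergence of these laws. The point
masses $\Dz$ and $\Di$ represent no information and perfect information.

The variable-node operation $\vn$ adds independent LLRs, and the check-node
operation $\cn$ multiplies their values of $\tanh(\alpha/2)$. Each is a
commutative and associative operation on $\X$ and extends bilinearly to the
linear span of $\X$~\cite[Ch.~4]{RU08}. Their identities are $\Dz$ and
$\Di$, respectively, and $\Di\vn\sx=\Di$. For a polynomial
$p(t)=\sum_d p_dt^d$, we write $p^{\vn}(\sx)=\sum_d p_d\,\sx^{\vn d}$, and
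similarly for $p^{\cn}(\sx)$.

\subsection{Ordering by Degradation}

\begin{definition}
For $f:[0,1]\to\mathbb{R}$, let $I_f(\sx)=\E f(D)$. We write
$\sx'\succeq\sx$ ($\sx'$ is \emph{degraded} with respect to $\sx$) if
$I_f(\sx')\ge I_f(\sx)$ for every concave nonincreasing $f$. We write
$\sx'\succ\sx$ if also $\sx'\ne\sx$.
\end{definition}

This is a partial order with $\Di\preceq\sx\preceq\Dz$, and it is preserved
by mixtures. It is also preserved by the node
operations~\cite[Lemma~4.80]{RU08}: for $\sa\in\X$ and $\sx'\succeq\sx$,
\begin{equation}\label{eq:order}
  \sx'\vn\sa\succeq\sx\vn\sa,\qquad \sx'\cn\sa\succeq\sx\cn\sa .
\end{equation}
The words \emph{nondecreasing} and \emph{nonincreasing}, applied to
measures, refer to this order. We use the following standard facts about
limits (cf.~\cite[Sec.~4.1]{RU08}).

\begin{proposition}\label{prop:limits}
Monotone sequences in $\X$ converge, the relation $\succeq$ passes to
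limits, and $\vn$ and $\cn$ are jointly continuous.
\end{proposition}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\subsection{Entropy as an Inner Product}

The entropy $\Ent(\sx)=\int\log_2(1+e^{-\alpha})\,\sx(d\alpha)$ is a linear
functional. For $\sa,\sbb\in\X$ it satisfies the duality
rule~\cite[Lemma~4.41]{RU08}
\begin{equation}\label{eq:duality}
  \Ent(\sa\vn\sbb)+\Ent(\sa\cn\sbb)=\Ent(\sa)+\Ent(\sbb).
\end{equation}
For $k\ge1$, define
\[
  m_k(\sx)=\int\bigl(1-\tanh^{2k}\tfrac{\alpha}{2}\bigr)\,\sx(d\alpha),
  \quad \gamma_k=\frac{(\ln 2)^{-1}}{2k(2k-1)} .
\]
On $\X$, the functional $m_k$ takes values in $[0,1]$. It preserves order
because $1-t^{2k}$ is concave and nonincreasing. The definition of $\cn$
gives
\begin{equation}\label{eq:product}
  1-m_k(\sa\cn\sbb)=(1-m_k(\sa))(1-m_k(\sbb)).
\end{equation}
Conditioning on $D$ gives $\Ent(\sx)=\E\,h_2(\frac{1-D}{2})$, where $h_2$
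is the binary entropy function. The power series
$h_2(\frac{1-t}{2})=\sum_k\gamma_k(1-t^{2k})$, in which $\sum_k\gamma_k=1$,
then yields the well-known expansion (cf.~\cite[Lemma~3]{Mon05})
\begin{equation}\label{eq:series}
  \Ent(\sx)=\sum_{k\ge1}\gamma_k\,m_k(\sx).
\end{equation}
In particular, $\Ent$ is continuous and order-preserving on $\X$, and
$\Ent(\sx_n)\to0$ implies $\sx_n\to\Di$.

On the span of $\X$, define the symmetric bilinear form
\[
  \ip{\sa}{\sbb}=\Ent(\sa\vn\sbb).
\]

\begin{lemma}\label{lem:ip}
If $\sa'\succeq\sa$ and $\sbb'\succeq\sbb$ in $\X$, then
\begin{gather}
  0=\ip{\Di}{\sbb}\le\ip{\sa}{\sbb}\le\ip{\sa'}{\sbb}\le1,\label{eq:mono}\\
  \ip{\sa}{\sbb'-\sbb}\le\ip{\sa'}{\sbb'-\sbb}.\label{eq:super}
\end{gather}
\end{lemma}
\begin{IEEEproof}
Substituting \eqref{eq:series} and \eqref{eq:product} into
\eqref{eq:duality} gives
\begin{equation}\label{eq:ip}
  \ip{\sa}{\sbb}=\sum_{k\ge1}\gamma_k\,m_k(\sa)\,m_k(\sbb).
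\end{equation}
Both claims now hold term by term.
\end{IEEEproof}

Inequality \eqref{eq:super} also appears in~\cite[Prop.~8]{KYMP14}.

\section{Single System}

Let $L$ and $R$ be the node-perspective degree distributions of the
variable and check nodes, and let $\lambda=L'/L'(1)$ and $\rho=R'/R'(1)$.
On a channel $\ch\in\X$, density evolution (DE) for the
LDPC$(\lambda,\rho)$ ensemble iterates the map
\[
  \sT_\ch(\sx)=\ch\vn\lambda^{\vn}(\rho^{\cn}(\sx)).
\]
The next two definitions are those of~\cite{KYMP12}.

\begin{definition}
The \emph{potential} is
\begin{align*}
  U(\sx;\ch)={}&\tfrac{L'(1)}{R'(1)}\Ent(R^{\cn}(\sx))
     +L'(1)\Ent(\rho^{\cn}(\sx))\\
   &-L'(1)\Ent(\sx\cn\rho^{\cn}(\sx))
     -\Ent\bigl(\ch\vn L^{\vn}(\rho^{\cn}(\sx))\bigr).
\end{align*}
The \emph{basin of attraction} $\V(\ch)$ consists of those $\sx\in\X$ such
that $\sx'\succ\sT_\ch(\sx')$ whenever $\Di\prec\sx'\preceq\sx$. The
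\emph{energy gap} is
\[
  \Delta E(\ch)=\inf_{\sx\in\X\setminus\V(\ch)}U(\sx;\ch),
\]
with $\inf\emptyset=+\infty$.
\end{definition}

\begin{definition}
Let $\ch(\h)$, $\h\in[0,1]$, be nondecreasing with $\Ent(\ch(\h))=\h$. The
\emph{BP threshold} $\hbp$ is the supremum of those $\h$ for which
$\sT_{\ch(\h)}$ has no fixed point other than $\Di$. The \emph{potential
threshold} is
\[
  \h^*=\sup\{\h\in[\hbp,1] : \Delta E(\ch(\h))>0\},
\]
with $\sup\emptyset=0$.
\end{definition}

\begin{lemma}\label{lem:gap}
Every fixed point $\sx\ne\Di$ of $\sT_\ch$ satisfies
$U(\sx;\ch)\ge\Delta E(\ch)$. If $\h<\h^*$, then $\Delta E(\ch(\h))>0$.
\end{lemma}
\begin{IEEEproof}
Taking $\sx'=\sx$ shows that such a fixed point is not in $\V(\ch)$. Next,
if $\ch\preceq\ch'$, then \eqref{eq:order} gives
$U(\cdot\,;\ch)\ge U(\cdot\,;\ch')$ and $\V(\ch)\supseteq\V(\ch')$, so
$\Delta E(\ch)\ge\Delta E(\ch')$. Apply this with $\ch'=\ch(\h')$, where
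$\h'>\h$ and $\Delta E(\ch(\h'))>0$.
\end{IEEEproof}

We now fix $\ch$ and split the potential as in the scalar
theory~\cite{YJNP-s}. Put
\[
  F(\sx)=\frac{\Ent(\ch\vn L^{\vn}(\sx))}{L'(1)},\qquad
  G(\sx)=\Ent(\sx)-\frac{\Ent(R^{\cn}(\sx))}{R'(1)} .
\]
Applying \eqref{eq:duality} to $\sx$ and $\sbb=\rho^{\cn}(\sx)$ gives
\begin{equation}\label{eq:split}
  \frac{U(\sx;\ch)}{L'(1)}=\ip{\sx}{\sbb}-F(\sbb)-G(\sx).
\end{equation}
The next lemma says that, in the direction of degradation, $F$ and $G$ lie
above their tangents. The slopes are the two halves of a DE iteration.

\begin{lemma}\label{lem:tangent}
The functionals $F$ and $G$ are nonnegative on $\X$. If $\sx'\succeq\sx$,
then
\begin{align}
  F(\sx')-F(\sx)&\ge\ip{\ch\vn\lambda^{\vn}(\sx)}{\sx'-\sx},\label{eq:F}\\
  G(\sx')-G(\sx)&\ge\ip{\rho^{\cn}(\sx)}{\sx'-\sx}.\label{eq:G}
\end{align}
\end{lemma}
\begin{IEEEproof}
Clearly $F\ge0$. Factoring a difference of $d$-th powers, and then using
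\eqref{eq:order} and \eqref{eq:super}, we get
\begin{align*}
  &\Ent\bigl(\ch\vn(\sx'^{\,\vn d}-\sx^{\vn d})\bigr)\\
  &\qquad=\sum_{j=0}^{d-1}
     \ip{\ch\vn\sx'^{\,\vn j}\vn\sx^{\vn(d-1-j)}}{\sx'-\sx}\\
  &\qquad\ge d\,\ip{\ch\vn\sx^{\vn(d-1)}}{\sx'-\sx}.
\end{align*}
Multiplying by $L_d/L'(1)$ and summing over $d$ proves \eqref{eq:F}.

By \eqref{eq:product} and \eqref{eq:series},
$G(\sx)=\sum_k\gamma_k\,g(m_k(\sx))$, where
\[
  g(s)=s-\frac{1-R(1-s)}{R'(1)}=\int_0^s\bigl(1-\rho(1-u)\bigr)\,du .
\]
The function $g$ is nonnegative and convex on $[0,1]$. So $G\ge0$, and
$g(s')-g(s)\ge g'(s)(s'-s)$. Take $s=m_k(\sx)$ and $s'=m_k(\sx')$, and note
that $g'(s)=m_k(\rho^{\cn}(\sx))$ by \eqref{eq:product}. Summing with
weights $\gamma_k$ and using \eqref{eq:ip} proves \eqref{eq:G}.
\end{IEEEproof}

\section{Coupled System}

\subsection{Spatial Coupling}

The $(\lambda,\rho,N,w)$ ensemble of~\cite{KYMP12} has variable nodes at
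positions $1,\dots,2N$. The edges leaving position $i$ are spread evenly
over the check nodes at positions $i,\dots,i+w-1$, and unused check sockets
carry known bits. Let $\sx_i^{(\ell)}$ be the check-node input distribution
at position $i$ after $\ell$ iterations. The DE recursion is
\begin{equation}\label{eq:DE}
  \sx_i^{(\ell+1)}=\frac1w\sum_{k=0}^{w-1}\ch_{i-k}\vn\lambda^{\vn}
  \biggl(\frac1w\sum_{j=0}^{w-1}
     \rho^{\cn}\bigl(\sx^{(\ell)}_{i-k+j}\bigr)\biggr),
\end{equation}
where $\ch_i=\ch$ for $1\le i\le 2N$ and $\ch_i=\Di$ otherwise. We call
this the \emph{two-sided system}. It may be read as a recursion on all of
$\mathbb{Z}$, since the right side is $\Di$ unless $1\le i\le 2N+w-1$.
Decoding starts from $\Dz$ on these positions, but we allow any
initialization.

\subsection{The Half-Line System}

As is customary~\cite{KRU13,YJNP-s,KYMP12}, we compare the chain with one
that has a single boundary. Here it is enough to let the chain run on
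forever.

\begin{definition}
The \emph{half-line system} is \eqref{eq:DE} with $\ch_i=\ch$ for all
$i\ge1$ and $\ch_i=\Di$ for $i\le0$, started from $\Dz$ at every
$i\in\mathbb{Z}$.
\end{definition}

\begin{lemma}\label{lem:half}
The half-line iterates converge, at each position, to a fixed point
$(\sx_i)_{i\in\mathbb{Z}}$ of that system, and $\sx_i$ is nondecreasing in
$i$. The limit $\sx_\infty=\lim_{i\to\infty}\sx_i$ is a fixed point of
$\sT_\ch$. If $\sx_\infty=\Di$, then the two-sided system converges to
$\Di$ at each position, for every $N$ and every initialization.
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:order}, the right side of \eqref{eq:DE} preserves order in
every message and every channel. Induction on $\ell$ gives three properties
of the half-line iterates.
\begin{itemize}
\item They are nonincreasing in $\ell$, because $\Dz$ is the greatest
element of $\X$.
\item They are nondecreasing in $i$, because the channels and the initial
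profile are.
\item They are degraded with respect to the two-sided iterates, because the
channels and the initial profile are.
\end{itemize}
By Proposition~\ref{prop:limits}, the limits $\sx_i$ exist, are
nondecreasing in $i$, and form a fixed point of \eqref{eq:DE}. Likewise
$\sx_\infty$ exists, and $\sx_i\preceq\sx_\infty$. Letting $i\to\infty$ in
the fixed-point equation gives $\sx_\infty=\sT_\ch(\sx_\infty)$. If
$\sx_\infty=\Di$, then every $\sx_i$ is $\Di$, and by the third property
the entropies of the two-sided iterates tend to zero.
\end{IEEEproof}

\section{A Proof of Threshold Saturation}

It remains to show that $\sx_\infty=\Di$. We apply the two inequalities of
Lemma~\ref{lem:tangent} to neighboring positions of the half-line fixed
point. Their sum telescopes, and shows that $\sx_\infty$ has small
potential.

\begin{lemma}\label{lem:key}
For every channel $\ch$ and every $w\ge1$,
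\[
  U(\sx_\infty;\ch)\le\frac{L'(1)}{w}\,
  \ip{\sx_\infty}{\rho^{\cn}(\sx_\infty)}\le\frac{L'(1)}{w}.
\]
\end{lemma}
\begin{IEEEproof}
Write out one iteration at the fixed point $(\sx_i)$:
\begin{align*}
  \sbb_i&=\rho^{\cn}(\sx_i), &
  \sv_i&=\frac1w\sum_{j=0}^{w-1}\sbb_{i+j},\\
  \sa_i&=\ch_i\vn\lambda^{\vn}(\sv_i), &
  \sx_i&=\frac1w\sum_{k=0}^{w-1}\sa_{i-k}.
\end{align*}
All four sequences are nondecreasing, and
\begin{align*}
  w(\sv_{i+1}-\sv_i)&=\sbb_{i+w}-\sbb_i,\\
  w(\sx_{i+1}-\sx_i)&=\sa_{i+1}-\sa_{i-w+1}.
\end{align*}
For $i\ge1$ we have $\ch_i=\ch$, so Lemma~\ref{lem:tangent} followed by
\eqref{eq:mono} gives
\begin{align*}
  w\bigl[F(\sv_{i+1})-F(\sv_i)\bigr]
    &\ge\ip{\sa_i}{\sbb_{i+w}-\sbb_i}\\
    &\ge\ip{\sa_i}{\sbb_{i+w-1}}-\ip{\sa_i}{\sbb_i},\\
  w\bigl[G(\sx_{i+1})-G(\sx_i)\bigr]
    &\ge\ip{\sa_{i+1}-\sa_{i-w+1}}{\sbb_i}\\
    &\ge\ip{\sa_i}{\sbb_i}-\ip{\sa_{i-w+1}}{\sbb_i}.
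\end{align*}
The two lower bounds add up to $e_i-e_{i-w+1}$, where
$e_i=\ip{\sa_i}{\sbb_{i+w-1}}$. Sum over $1\le i\le n$. We have
$F(\sv_1),G(\sx_1)\ge0$, and $e_i=0$ for $i\le0$ because $\sa_i=\Di$ there.
Hence
\[
  w\bigl[F(\sv_{n+1})+G(\sx_{n+1})\bigr]\ge\sum_{i=n-w+2}^{n}e_i .
\]
The right side has $w-1$ terms. As $i\to\infty$, both $\sbb_i$ and $\sv_i$
tend to $\sbb_\infty=\rho^{\cn}(\sx_\infty)$, and $\sa_i$ tends to
$\sT_\ch(\sx_\infty)=\sx_\infty$. Letting $n\to\infty$, we obtain
\[
  F(\sbb_\infty)+G(\sx_\infty)\ge
  \Bigl(1-\frac1w\Bigr)\ip{\sx_\infty}{\sbb_\infty}.
\]
By \eqref{eq:split}, this is the first inequality of the lemma. The second
follows from \eqref{eq:mono}.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
Suppose that $U(\sx;\ch)>L'(1)/w$ for every fixed point $\sx\ne\Di$ of
$\sT_\ch$. Then, for every $N$ and every initialization, the two-sided
system converges to $(\Di,\dots,\Di)$, which is its only fixed point. The
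hypothesis holds for $\ch=\ch(\h)$ whenever $\h<\h^*$ and
$w>L'(1)/\Delta E(\ch(\h))$.
\end{theorem}
\begin{IEEEproof}
By Lemmas~\ref{lem:half} and~\ref{lem:key}, $\sx_\infty$ is a fixed point
of $\sT_\ch$ with potential at most $L'(1)/w$. Hence $\sx_\infty=\Di$, and
Lemma~\ref{lem:half} gives convergence. Any fixed point of the two-sided
system can serve as the initialization, so it must equal $(\Di,\dots,\Di)$.
The last statement follows from Lemma~\ref{lem:gap}.
\end{IEEEproof}

Together with Lemma~\ref{lem:gap}, this proves Theorem~\ref{thm:intro}.

\begin{remark}\label{rem:width}
The width required in~\cite{KYMP12} is $w>K_{\lambda,\rho}/(2\Delta E)$,
where
\[
  K_{\lambda,\rho}=L'(1)\bigl(2\rho''(1)+\rho'(1)
     +2\lambda'(1)\rho'(1)^2\bigr).
\]
(The printed constant carries an undefined factor $\gamma$, and the
estimates behind it give $\gamma=1$.) If $\lambda(0)=0$ and $\rho'(1)\ge1$,
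as when all degrees are at least two, then
$K_{\lambda,\rho}/2\ge\frac32L'(1)$. So our condition on $w$ is weaker.

The other cases are degenerate. If $\lambda(0)=0$ and $\rho'(1)<1$, then
$\Ent(\sT_\ch(\sx))\le\Ent(\rho^{\cn}(\sx))\le\rho'(1)\Ent(\sx)$ by
\eqref{eq:product} and \eqref{eq:series}. There is then no fixed point
$\sx\ne\Di$, and Theorem~\ref{thm:main} applies to every $w$. If
$\lambda(0)>0$, perfect decoding is not a fixed point for any $\ch\ne\Di$,
so Theorem~\ref{thm:main} forces $\h^*=0$ and there is nothing to prove.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} involves the potential only at fixed points, as do
the criteria in~\cite{LH26,Kasai-MN,Kasai-BEC}. It therefore remains valid
if $\V(\ch)$ is replaced by the set of all $\sx$ from which uncoupled DE
converges to $\Di$. It also covers every $\h<\hbp$ with every $w$, so the
convention for $\sup\emptyset$ in $\h^*$ loses nothing. Indeed, choose
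$\h'>\h$ such that $\sT_{\ch(\h')}$ has no fixed point other than $\Di$.
Any fixed point $\sx$ of $\sT_{\ch(\h)}$ satisfies
$\sx\preceq\sT_{\ch(\h')}^{\ell}(\Dz)\to\Di$, so the hypothesis is vacuous.
\end{remark}

\section{Conclusions}

Threshold saturation for irregular LDPC ensembles on BMS channels follows
from one inequality: the fixed point seen far from the boundary of a
half-line has potential at most $L'(1)/w$. The inequality comes from the
convexity of the two parts of the uncoupled potential along degradation.
Its factor $1/w$ appears because the telescoping sum leaves $w-1$ terms
instead of $w$.

The resulting width condition involves the degree distributions only
through the energy gap and the average variable-node degree. We make no
claim that it is tight, and we do not address the relation between the
potential threshold and the MAP threshold.

\appendix[Proof of Proposition~\ref{prop:limits}]

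Along a monotone sequence $\sx_n$, each $m_k(\sx_n)$ is monotone and
bounded, so it converges. Polynomials in $t^2$ are dense in $C[0,1]$. Hence
$I_f(\sx_n)$ converges for every continuous $f$, and the laws of $D$
converge weakly.

The inequality $I_f(\sx_n')\ge I_f(\sx_n)$ passes to limits when $f$ is
continuous. This suffices, because any concave nonincreasing $f$ is the
bounded pointwise limit, as $r\to\infty$, of the continuous concave
nonincreasing functions $\min\{f(t),\,f(1)+r(1-t)\}$.

Finally, let $f$ be continuous, and let $D_1,D_2$ be independent with the
laws associated with $\sx_1,\sx_2$. Then $I_f(\sx_1\cn\sx_2)=\E f(D_1D_2)$.
Conditioning on whether the two LLRs agree in sign gives
\[
  I_f(\sx_1\vn\sx_2)=\E\sum_{\pm}\frac{1\pm D_1D_2}{2}\,
     f\Bigl(\frac{|D_1\pm D_2|}{1\pm D_1D_2}\Bigr),
\]
where a term with zero weight is read as zero. Both integrands are
continuous on $[0,1]^2$, so both operations are jointly continuous.

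\end{document}
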